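# A short proof of Osipov's upper bounds for the prolate eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov proved explicit upper bounds for the eigenvalues of the finite Fourier transform by a long analysis of a three-term recurrence. We prove his main inequality in about a page, with a smaller prefactor, by applying $\alpha^2+\beta^2\ge2\alpha\beta$ to the prolate equation on the imaginary axis. We also give a self-contained proof of his bound in terms of the index and band limit alone. Its prefactor $7056\,c$ is replaced by $8$, and its range of validity is enlarged.

## 1. Introduction

For $c>0$, let $\lambda_0,\lambda_1,\dots$ be the eigenvalues of the finite Fourier transform, in order of decreasing modulus, with eigenfunctions $\psi_n$:

$$
\lambda_n\psi_n(z)=\int_{-1}^1\psi_n(t)e^{iczt}\,dt,\qquad \int_{-1}^1\psi_n^2\,dt=1. \tag{1}
$$

We use only the following classical facts about them [SP].

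* We have $\lambda_n\neq0$, so (1) extends $\psi_n$ to an entire function. It is real on $\mathbb R$, has the parity of $n$, and has exactly $n$ zeros in $(-1,1)$.
* On $(-1,1)$, and hence on $\mathbb C$,
$$
\big((1-z^2)\psi_n'\big)'+(\chi_n-c^2z^2)\psi_n=0. \tag{2}
$$
Here $\chi_n=\chi_n(c)$ is the $n$th eigenvalue of the Legendre operator plus the potential $c^2t^2$. By the min–max principle it is continuous in $c\ge0$, and $\chi_n(0)=n(n+1)$.

### Known results

Osipov [O1] calls each of the next two theorems the principal result of his paper, so we prove both. Theorem numbers refer to the arXiv version. Let $K$ and $E$ denote the complete elliptic integrals of the first and second kind.

**Theorem A** ([O1, Theorem 23]). *Let $n>0$ be even and $\chi_n>c^2+42$. Put $x=\chi_n/c^2$ and $k=\sqrt{1-1/x}$. Then*

$$
|\lambda_n|<\frac{7}{2|\psi_n(0)|}\,\frac{(4x-2)^4}{3x-1}\,(\chi_n-c^2)^{1/4}\,e^{-\sqrt{\chi_n}\,(K(k)-E(k))}.
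$$

**Theorem B** ([O1, Theorem 32]). *Let $c>22$, $3<\delta<\pi c/16$, and*

$$
n\ge\frac{2c}{\pi}+\frac{2\delta}{\pi^2}\log\frac{4e\pi c}{\delta}. \tag{3}
$$

*Then $|\lambda_n|<7056\,c\,\exp\left[-\delta\left(1-\frac{\delta}{2\pi c}\right)\right]$.*

The exponent in Theorem A had appeared without proof in Rokhlin and Xiao [RX]. Osipov's proof (Theorems 10–23 of [O1]) expands $\psi_n$ in Legendre polynomials and follows the recurrence for the coefficients through several rescaled and comparison sequences. Theorem B also needs estimates for $\chi_n$ and $\psi_n(0)$ from the companion paper [O2], and elliptic integral inequalities whose proofs are omitted in [O1].

Later work gives related estimates, usually stated for $\mu_n=c|\lambda_n|^2/(2\pi)$.

* Bonami and Karoui [BK2] determine $\mu_n$ for $n\ge2c/\pi$ up to polynomial factors. They integrate the identity $\partial_c\log\mu_n=2\psi_n(1)^2/c$, using uniform WKB approximations.
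* Bonami, Jaming and Karoui [BJK] give a short min–max argument for $n\ge ec/2$. Nearer to $2c/\pi$ they obtain explicit bounds with a much smaller decay rate than Theorem B.
* Karnik, Romberg and Davenport [KRD] use Zolotarev numbers to bound explicitly the number of $\mu_n$ in $(\varepsilon,1-\varepsilon)$. Their result is better than Theorem B very close to $2c/\pi$, but its decay rate is about half as large.
* Kulikov and Dam Larsen [KL] obtain counting bounds of sharp order. Azimifard [A] obtains counting asymptotics at polynomially small thresholds by Riemann–Hilbert analysis. Both involve unspecified constants.

None of these statements contains Theorem A or B, and I know of no earlier proof of either other than Osipov's.

### What is new

For $h>0$ put

$$
\sigma(y)=\sqrt{c^2+\frac{h}{1+y^2}},\qquad I(h)=\int_0^\infty(\sigma(y)-c)\,dy.
$$

Also put

$$
B_n=\chi_n\psi_n(0)^2+\psi_n'(0)^2.
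$$

**Theorem 1.** *Let $c>0$, let $n$ have either parity, and let $1\le h\le\chi_n-c^2$. Then*

$$
B_n\,|\lambda_n|^2\le 10\Big(2+\frac hc\Big)\sqrt{c^2+h}\;e^{-2I(h)}. \tag{4}
$$

*In particular, if $n$ is even and $\chi_n\ge c^2+1$, then with $x,k$ as in Theorem A,*

$$
|\lambda_n|<\frac{6\,x^{1/4}}{|\psi_n(0)|}\,e^{-\sqrt{\chi_n}\,(K(k)-E(k))}. \tag{5}
$$

**Theorem 2.** *If $3\le\delta\le0.7c$ and (3) holds, then*

$$
|\lambda_n|<8\exp\left[-\delta\left(1-\frac{\delta}{2\pi c}\right)\right].
$$

Theorem 2 contains Theorem B. Inequality (5) contains Theorem A: for $x\ge1$ we have $4x-2\ge3x-1$ and $4x-2\ge2x$, so

$$
\frac72\,\frac{(4x-2)^4}{3x-1}\,(\chi_n-c^2)^{1/4}\ge28x^3>6x^{1/4}.
$$

The main contribution is the proof. On the imaginary axis, (2) forces $\psi_n$ to grow at a definite rate, while (1) bounds $\lambda_n\psi_n$ from above. Comparing the two at a single point bounds $\lambda_n$.

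Reading $\lambda_n$ from the behaviour of solutions of (2) at infinity is a classical route to asymptotic formulas; see for example [S]. Here no approximation or error analysis is needed, because the product of the solution and its weighted derivative satisfies an exact first-order inequality.

Section 2 is the whole proof of Theorem 1, and hence of Theorem A. Sections 3 and 4 prove Theorem 2. No result of [O1] or [O2] is used.

From now on we write $\psi,\lambda,\chi,B$ for $\psi_n,\lambda_n,\chi_n,B_n$.

## 2. Proof of Theorem 1

For $y\ge0$ set

$$
p=1+y^2,\qquad q=\chi+c^2y^2,\qquad u(y)=i^{-n}\psi(iy),\qquad v=pu',\qquad m=uv.
$$

By parity, $u$ is real and $m(0)=0$. Equation (2) becomes $v'=qu$. The hypothesis $h\le\chi-c^2$ says that $q\ge p\sigma^2$. Therefore

$$
m'=\frac{v^2}{p}+qu^2\ \ge\ 2\sigma m. \tag{6}
$$

**A starting value.** The equality in (6) shows that $m'\ge0$, so $m\ge0$. Since $(u^2)'=2m/p$ and $(v^2)'=2qm$, both $u^2$ and $v^2$ are nondecreasing. Hence

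$$
m'\ge\frac{v(0)^2+\chi u(0)^2}{p}=\frac Bp.
$$

Put $y_0=1/(2\sigma(0))$. Since $h\ge1$, we have $y_0\le1/2$, so $p\le5/4$ on $[0,y_0]$. Thus

$$
m(y_0)\ge\frac45By_0=\frac{2B}{5\sigma(0)}.
$$

**The lower bound.** Put $Y=1+h/c$. Since $\sigma(y)\le\sigma(0)$ and $\sigma(y)-c\le h/(2cy^2)$,

$$
\int_{y_0}^Y\sigma
=cY+I(h)-\int_0^{y_0}\sigma-\int_Y^\infty(\sigma-c)
\ \ge\ cY+I(h)-\frac12-\frac12.
$$

Integrating (6) from $y_0$ to $Y$ gives

$$
m(Y)\ge\frac{2B}{5e^2\sigma(0)}\,e^{2cY+2I(h)}. \tag{7}
$$

**The upper bound.** Apply the Cauchy–Schwarz inequality to (1) and to its derivative at $z=iY$. Both $|\lambda u(Y)|^2$ and $|\lambda u'(Y)/c|^2$ are at most

$$
\int_{-1}^1e^{-2cYt}\,dt\le\frac{e^{2cY}}{2cY}.
$$

Hence

$$
|\lambda|^2m(Y)\le\frac{1+Y^2}{2Y}\,e^{2cY}\le\frac12\Big(2+\frac hc\Big)e^{2cY}. \tag{8}
$$

Since $\sigma(0)=\sqrt{c^2+h}$ and $5e^2/4<10$, inequalities (7) and (8) prove (4).

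**The form (5).** Take $h=\chi-c^2$, so that $k^2=h/\chi$. The substitution $y=\tan\theta$ gives $\sigma=\sqrt\chi\sqrt{1-k^2\sin^2\theta}$. Integrating by parts and then substituting,

$$
I(h)=-\int_0^\infty y\,\sigma'(y)\,dy
=\sqrt\chi\int_0^{\pi/2}\frac{k^2\sin^2\theta\,d\theta}{\sqrt{1-k^2\sin^2\theta}}
=\sqrt\chi\,\big(K(k)-E(k)\big).
$$

For even $n$ we have $\psi'(0)=0$, so $B=\chi\psi(0)^2$, and $\psi(0)\ne0$ by uniqueness for (2). Now (4) gives

$$
\psi(0)^2|\lambda|^2e^{2I(h)}\le\frac{10\,(2+h/c)}{\sqrt\chi}\le10\,(2+\sqrt x)<36\sqrt x.
$$

This is (5). ∎

## 3. Eliminating $B_n$ and $\chi_n$

To turn (4) into a bound in terms of $n$ and $c$, we need lower bounds for $B$ and $\chi$. On $[-1,1]$, write (2) as

$$
(P\psi')'+Q\psi=0,\qquad P=1-t^2,\quad Q=\chi-c^2t^2.
$$

The first lemma uses Sonin's classical device of a monotone energy [Sz, §7.31]. For other bounds on the values of $\psi$ at the origin, see [O2] and [BK1].

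**Lemma 3.** *If $\chi>c^2$, then $B\ge(\chi-c^2)/3$.*

*Proof.* The function $G=PQ\psi^2+(P\psi')^2$ satisfies $G(0)=B$ and $G(1)=0$. On $[0,1]$,

$$
G'=(PQ)'\psi^2=-2t(Q+c^2P)\psi^2\le-2tQ\psi^2\le0.
$$

It follows that

$$
\frac B2\ge\int_0^1tQ\psi^2\,dt
\qquad\text{and}\qquad
B\ge\int_0^1G\,dt\ge\int_0^1PQ\psi^2\,dt.
$$

Add these, and use $t+P\ge1$, $Q\ge\chi-c^2$ and $\int_0^1\psi^2\,dt=1/2$. ∎

For $a\ge0$ define

$$
L(a)=\int_0^1\sqrt{1+\frac{a}{1-t^2}}\;dt.
$$

The next inequality is due to Osipov [O2]. We prove it by a Liouville transformation and Sturm comparison applied to the derivative of $\psi$, as in the one-dimensional lemma of Payne and Weinberger [PW].

**Lemma 4.** *If $n\ge1$, $a>0$ and $\chi_n(c)\le(1+a)c^2$, then $\pi n\le2cL(a)$.*

*Proof.* Since $\chi_n(0)>0$, continuity gives $c'\in(0,c]$ with $\chi_n(c')=(1+a)c'^2$. The conclusion for $c'$ implies the conclusion for $c$. We may therefore assume $\chi=(1+a)c^2$, so that $Q>0$ on $[-1,1]$.

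As $t$ runs over $[-1,1]$, the variable $s=\int_0^t\sqrt{Q/P}$ runs over an interval of length $2cL(a)$. Primes denote $d/dt$ and dots denote $d/ds$. Put

$$
W=\sqrt{PQ},\qquad U=W^{1/2}\psi,\qquad V=W^{-1/2}P\psi',\qquad g=-\frac{W'}{2Q}.
$$

Since $d/ds=(W/Q)\,d/dt=(P/W)\,d/dt$, we have $\dot U=V-gU$ and $\dot V=gV-U$. Hence

$$
\ddot V+V=(\dot g+g^2)V. \tag{9}
$$

The function $W$ is even. It is also concave, being the geometric mean of two nonnegative concave functions. So on $[0,1)$ the function $-W'$ is nonnegative and nondecreasing, while $Q$ is positive and decreasing. As $g$ is odd, it is nondecreasing on all of $(-1,1)$. Thus $\dot g+g^2\ge0$.

As $t\to\pm1$, we have $U=O(P^{1/4})$, $V=O(P^{3/4})$ and $g=O(P^{-1/2})$. So $V$ and $\dot V$ tend to $0$ at both endpoints. By Rolle's theorem, $\psi'$ has at least $n-1$ zeros in $(-1,1)$, and by analyticity it has finitely many. Hence $V$ has at least $n+1$ zeros, counting the endpoints.

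Let $s_1$ and $s_1+\ell$ be consecutive zeros of $V$. Changing the sign of $\psi$ if necessary, assume $V>0$ between them. Put $\varphi(s)=\sin(\pi(s-s_1)/\ell)$. By (9) and two integrations by parts,

$$
0\le\int_{s_1}^{s_1+\ell}(\ddot V+V)\varphi\,ds
=\Big(1-\frac{\pi^2}{\ell^2}\Big)\int_{s_1}^{s_1+\ell}V\varphi\,ds.
$$

So $\ell\ge\pi$. There are at least $n$ such intervals, and their total length is $2cL(a)$. ∎

*Remark.* Since $L(a)\le1+\frac\pi2\sqrt a$, Lemma 4 with $a=42/c^2$ shows that $n>2c/\pi+\sqrt{42}$ implies $\chi_n>c^2+42$. This recovers the variant of Theorem A stated as Proposition 3 of [O1].

**Lemma 5.** *If $0<a\le0.9$, then $L(a)<1+\dfrac a4\log\dfrac{16e}{a}$.*

*Proof.* Put $r=\sqrt{1+a}$, so that $1<r<1.38<2\log2$. Differentiate $L$, substitute $w=\sqrt{1-t^2}$, and use $\sqrt{a+w^2}\ge rw$ for $0\le w\le1$:

$$
\begin{aligned}
2L'(a)&=\int_0^1\frac{dw}{\sqrt{1-w^2}\sqrt{a+w^2}}\\
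&\le\int_0^1\frac{dw}{\sqrt{a+w^2}}+\int_0^1\Big(\frac1{\sqrt{1-w^2}}-1\Big)\frac{dw}{rw}
=\log\frac{1+r}{\sqrt a}+\frac{\log2}{r}.
\end{aligned}
$$

The last integrand has primitive $-r^{-1}\log(1+\sqrt{1-w^2})$. Because $r<2\log2$,

$$
\log\frac{1+r}2\le\frac{r-1}2<\Big(1-\frac1r\Big)\log2.
$$

Hence $2L'(a)<\log(4/\sqrt a)$, that is, $L'(a)<\frac14\log(16/a)$. Integrate from $0$, where $L$ is continuous and $L(0)=1$. ∎

## 4. Proof of Theorem 2

Put

$$
a=\frac{4\delta}{\pi c}<0.9,\qquad h=ac^2=\frac{4\delta c}{\pi}>1.
$$

Hypothesis (3) and Lemma 5 give

$$
\frac{\pi n}{2c}\ge1+\frac a4\log\frac{16e}a>L(a).
$$

By Lemma 4, $\chi-c^2>h$. By Lemma 3, $B\ge h/3$. So (4) yields

$$
|\lambda|^2e^{2I(h)}\le30\Big(1+\frac{2c}h\Big)\sqrt{1+a}\le30\Big(1+\frac\pi6\Big)\sqrt{1.9}<64.
$$

Finally, $\sqrt{1+z}\ge1+z/2-z^2/8$ for $z\ge0$. Therefore

$$
I(h)\ge c\int_0^\infty\Big(\frac{a}{2(1+y^2)}-\frac{a^2}{8(1+y^2)^2}\Big)dy
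=\frac{\pi ca}{4}\Big(1-\frac a8\Big)=\delta\Big(1-\frac{\delta}{2\pi c}\Big).
$$

This proves the theorem. ∎

The prefactors are not claimed to be optimal. The computations in [O1] suggest a true prefactor of order $c^{-1/2}$, compared with order $c$ in Theorem B and order $1$ in Theorem 2.
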